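\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eins}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defintro}[thmintro]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection\Alph{equation}}

\title{Dimension growth for wreath products and their box spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
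We show that $\IZ\wr(\IZ\wr\IZ)$ has polynomial dimension growth, as does every iterated wreath product of cyclic groups. This settles a problem of Dranishnikov and Sapir; even a subexponential bound was unknown. More generally, we prove the conjectured equivalence of property A and subexponential dimension growth for all bounded degree graphs whose Hilbert compression grows faster than $(\log s)^3$. The estimate is explicit in the degree, and shows that the dimension of $\IZ^k$ at any fixed scale is at most polylogarithmic in $k$. For amenable, residually finite groups the covers can be made periodic, so that the same bounds hold for box spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
A metric space has finite asymptotic dimension if a fixed number of colours suffices, at every scale, to cover it by uniformly bounded pieces such that pieces of equal colour are far apart. Many natural groups, such as $\IZ\wr\IZ$, fail this condition because they contain free abelian groups of every rank. For these, Gromov proposed to study how the number of colours depends on the scale.

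\begin{defintro}[cf.\ \cite{DS, GMRS}]\label{def:intro}
A subset $U$ of a metric space $X$ is called \emph{$(r,R)$-fragmented} if any two points joined by a chain in $U$ with steps of length at most $r$ are at distance at most $R$. We write $\dim_r(X)$ for the least $n$ such that, for some $R<\infty$, the space $X$ is a union of $n+1$ sets that are $(r,R)$-fragmented. The function $r\mapsto\dim_r(X)$ is the \emph{dimension growth} of $X$.
\end{defintro}

For a graph of bounded degree, greedy colouring shows that this function is at most exponential. Dranishnikov \cite{Dranishnikov} proved that groups of polynomial dimension growth have Yu's property A, and Ozawa \cite{Ozawa} showed that subexponential dimension growth is enough. The converse has been conjectured; see \cite[Question 2.13]{DS}, \cite[p.~922]{Oppenheim} and the introduction of \cite{GMRS}.

\begin{question}
Does property A imply subexponential dimension growth? In particular, does the solvable group $\IZ\wr(\IZ\wr\IZ)$ have subexponential dimension growth?
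\end{question}

The second question comes from work of Dranishnikov and Sapir \cite[Section 4]{DS}. They obtained polynomial upper bounds for the solvable subgroups of Thompson's group $F$, such as $(\IZ\wr\IZ)\wr\IZ$. In the other direction, they obtained exponential lower bounds for $F$ and for a solvable group of derived length three, under a restriction on the size of the pieces. The difficulty with $\IZ\wr(\IZ\wr\IZ)$ is that exponentially many lamps lie within distance $r$ of the lamplighter. One therefore meets $\IZ^k$ at a scale of order $\log k$, where the standard bound $\dim_r(\IZ^k)\leq k$ is of no use. The behaviour of $k\mapsto\dim_2(\IZ^k)$ is itself the subject of \cite[Question 3.9]{DS}. Greb\'ik, Marks, Rozho\v{n} and Shinko \cite{GMRS} recently singled out both problems as open, in connection with their approach to Weiss's question on hyperfiniteness. Their own polynomial bounds require volume growth $\exp(O(r^\alpha))$ with $\alpha<1$.

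Our main result answers the first question for all graphs that embed into Hilbert space with a modest amount of compression (see Definition~\ref{def:compression} and Theorem~\ref{thm:growth}).

\begin{thmintro}\label{intro:main}
Let $X$ be a bounded degree graph with property A and with compression function $\rho$. If $\rho(s)/(\log s)^3\to\infty$, then $X$ has subexponential dimension growth. If $X$ has positive compression exponent, then it has polynomial dimension growth.
\end{thmintro}

No quantitative form of property A is assumed. By a theorem of Li \cite{Li}, positivity of the compression exponent passes to wreath products. This answers the second question (see Corollaries~\ref{cor:wreath} and~\ref{cor:lattice}).

\begin{thmintro}
Every iterated wreath product of cyclic groups, with any bracketing, has polynomial dimension growth, and
\[
\dim_r\big(\IZ\wr(\IZ\wr\IZ)\big)=O(r^{11}).
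\]
Moreover, there is an absolute constant $C$ such that, in the $\ell^1$-metric,
\[
\dim_r(\IZ^k)\leq Cr^6(\log k)^5\quad\text{for all}~r\geq1~\text{and}~k\geq2 .
\]
\end{thmintro}

Our strategy has a parallel in the work of Szab\'o, Wu and Zacharias on Rokhlin dimension \cite{SWZ}. They encode a coloured cover of a box space by almost invariant decay functions \cite[Lemma 2.13]{SWZ}, and combine these with several Rokhlin towers \cite[Theorems 5.2 and 6.2]{SWZ}. Each level of a tower decides which translate of the cover is used there. The resulting estimates involve only the numbers of colours and towers, and never the size of the pieces. We likewise construct a family of fragmented sets, and use towers to decide which member of the family is used where. Two new ingredients are needed.

First, we show that property A yields a family of only $e^{O(r)}$ fragmented sets, with each point lying in most of them. The pieces may be enormous, but the size of the family does not depend on them. The sets are complements of minimal separators, chosen with respect to the ground state of a discrete Schr\"odinger operator. Second, we take as levels of a tower the sign patterns of $O(r)$ Gaussian fields. A small number of independent towers will not cover $X$. However, compression makes the failures along a long chain almost independent, and so the uncovered set is itself fragmented.

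Several of the tools are borrowed. Rounding by Gaussian signs is taken from \cite{Charikar}. The local lemma was used to produce covers from random partitions by Krauthgamer and Lee \cite{KL} and by Bernshteyn and Yu \cite{BY}, in the setting of polynomial volume growth. The idea of breaking a set of failures into small components goes back to Beck \cite{Beck}.

It is shown in \cite[Theorem 3.10]{SWZ} that finitely generated, virtually nilpotent groups have box spaces of finite asymptotic dimension. This is impossible for the residually finite group $\IZ\wr(\IZ\wr\IZ)$, but the following substitute applies to it (see Theorem~\ref{thm:box}).

\begin{thmintro}
Let $G$ be a finitely generated, amenable, residually finite group with positive compression exponent. Then the box space of $G$ along any regular approximation has polynomial dimension growth.
\end{thmintro}

We do not settle the first question in full, as there are amenable groups of arbitrarily poor compression \cite{OO}. For arbitrary graphs with property A we prove a weaker statement, which concerns pairs of points instead of balls (see Theorem~\ref{thm:pairs}).

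\begin{thmintro}
A bounded degree graph with property A admits, for each $r$, a family of $O(r)$ uniformly bounded partitions such that any two points at distance at most $r$ share a cell in one of them.
\end{thmintro}

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:fractional} constructs the family of fragmented sets. Section~\ref{sec:spread} contains a combinatorial lemma about long chains, which is used in Section~\ref{sec:towers} to prove the main estimate. Sections~\ref{sec:wreath} and~\ref{sec:box} apply this estimate to groups and to box spaces. Section~\ref{sec:pairs} treats pairs of points.

\section{Preliminaries}\label{sec:prelim}

\begin{nota}
The following conventions are in force throughout.
\begin{itemize}
\item $X$ is a countable simple graph with all degrees at most $\Delta$, where $\Delta\geq2$. Its path metric is $d$, with $d=\infty$ between different components.
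\item $B(x,s)$ is the closed ball. For integers $s\geq0$ it has at most $\Delta^{s+1}$ points.
\item $r\geq1$ is an integer and $D=\Delta^{r+1}$.
\item An \emph{$r$-chain} is a finite sequence in which consecutive points are at distance at most $r$.
\item A finitely generated group is viewed as a Cayley graph, with the right-invariant word metric $d(g,h)=|gh^{-1}|$. Wreath products are restricted.
\end{itemize}
\end{nota}

\begin{rem}\label{rem:compact}
A set is $(r,R)$-fragmented if and only if all of its finite subsets are. Hence the $(r,R)$-fragmented sets form a closed subset of $\{0,1\}^X$. By compactness, it will therefore suffice to construct our covers on finite subsets $Y\subset X$, provided that $R$ and the number of sets do not depend on $Y$. The same applies to partitions into sets of diameter at most $R$.
\end{rem}

\begin{defi}[cf.\ {\cite[Chapter 4]{NY}}]\label{def:A}
The graph $X$ has \emph{property A} if for all $r\geq1$ and $\eps>0$ there are $R<\infty$ and probability vectors $p_x\in\ell^1(X)$, supported in $B(x,R)$, such that $\|p_x-p_y\|_1\leq\eps$ whenever $d(x,y)\leq r$.
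\end{defi}

\begin{rem}\label{rem:schreier}
The Schreier graph of any action of a finitely generated amenable group on a countable set has property A. Indeed, the vectors $p_x=|F|^{-1}\sum_{g\in F}\delta_{g^{-1}x}$ satisfy $\|p_x-p_{sx}\|_1\leq|F\triangle s^{-1}F|/|F|$, and one takes for $F$ a F{\o}lner set.
\end{rem}

\begin{defi}[cf.\ \cite{GK}]\label{def:compression}
A non-decreasing function $\rho:[0,\infty)\to[0,\infty)$ is a \emph{compression function} for $X$ if there is a map $\Phi$ from $X$ to a real Hilbert space with
\[
\rho(d(x,y))\leq\|\Phi(x)-\Phi(y)\|\leq d(x,y)\quad\text{whenever}~d(x,y)<\infty.
\]
The \emph{compression exponent} of $X$ is the supremum of those $\alpha\in[0,1]$ for which some compression function satisfies $\rho(s)\geq cs^\alpha$ for a constant $c>0$ and all large $s$.
\end{defi}

We will use the symmetric form of the Lov\'asz local lemma.

\begin{lemma}[see {\cite[Corollary 5.1.2]{AS}}]\label{lem:LLL}
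Consider finitely many events, each of probability at most $p$. Suppose that each is independent of the $\sigma$-algebra generated by all but at most $q-1$ of the others. If $epq\leq1$, then with positive probability none of them occurs.
\end{lemma}

The next consequence of property A is well known; compare \cite{Elek}. We include the short proof, which uses the sampling procedure of Kleinberg and Tardos \cite{KT}.

\begin{lemma}\label{lem:random}
Suppose that $X$ has property A, and let $\eps>0$. There is $R<\infty$ such that every finite set $Y\subset X$ has a random partition into sets of diameter at most $R$ which separates any given pair $x,y\in Y$ with $d(x,y)\leq r$ with probability at most $\eps/D$.

Consequently, for every finite measure $\pi$ on $Y$ there is $S\subset Y$ such that $\pi(S)\leq\eps\pi(Y)$ and $Y\setminus S$ is $(r,R)$-fragmented.
\end{lemma}
\begin{proof}
Choose $p_x$ as in Definition~\ref{def:A} for the tolerance $\eps/D$, supported in $B(x,R/2)$. Let $\Omega$ be a finite set containing the supports of all $p_x$ with $x\in Y$. Take independent uniform points $(z_i,u_i)\in\Omega\times[0,1]$ for $i\geq1$, and put $c(x)=z_i$ for the first $i$ with $u_i<p_x(z_i)$. The fibres of $c$ have diameter at most $R$. If $c(x)\neq c(y)$, then the first sample accepted by at least one of $x,y$ is accepted by only one of them. This has probability
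\[
\frac{\|p_x-p_y\|_1}{\|\max(p_x,p_y)\|_1}\leq\|p_x-p_y\|_1,
\]
which proves the first claim.

Let $S$ consist of all $x\in Y$ that are separated from some point of $B(x,r)\cap Y$. Then $Y\setminus S$ is $(r,R)$-fragmented, and the expectation of $\pi(S)$ is at most $\eps\pi(Y)$.
\end{proof}

\section{Fractional covers with few colours}\label{sec:fractional}

\noindent
In this section we find a family of fragmented sets that covers every point most of the time. Independent sampling from Lemma~\ref{lem:random} gives such a family with a size depending on $R$, over which we have no control. We remove this dependence by choosing the sets one at a time and keeping track of an eigenvalue.

\begin{nota}\label{nota:ground}
Let $(Y,E)$ be a finite connected graph with adjacency matrix $A$. We regard a function $a:Y\to[0,\infty)$ as a diagonal matrix, and write $\lambda(a)$ for the largest eigenvalue of $A+a$. By the Perron--Frobenius theorem it has an eigenvector $\psi>0$. For $B\subset Y$, we denote by $\partial B$ the set of edges with exactly one endpoint in $B$.
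\end{nota}

For $g:Y\to\mathbb R$ and $f=\psi g$, the equation $(\lambda(a)-a)\psi=A\psi$ gives
\[
\langle(\lambda(a)-a)f,f\rangle=\sum_{xy\in E}\psi(x)\psi(y)\big(g(x)^2+g(y)^2\big).
\]
Subtracting $\langle Af,f\rangle$ yields the familiar ground state identity
\begin{equation}\label{eq:ground}
\lambda(a)\|f\|^2-\langle(A+a)f,f\rangle=\sum_{xy\in E}\psi(x)\psi(y)\big(g(x)-g(y)\big)^2 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $X$, $\eps$ and $R$ be as in Lemma~\ref{lem:random}, and put $\gamma=2\eps/D$. Let $Y\subset X$ be finite, let $E$ consist of the pairs in $Y$ with $0<d(x,y)\leq r$, and suppose that $(Y,E)$ is connected. Then for every $a:Y\to[0,\infty)$ there is $S\subset Y$ such that $Y\setminus S$ is $(r,R)$-fragmented and
\[
\lambda(a+\gamma\eins_S)\leq\lambda(a)+2\eps\gamma .
\]
\end{lemma}
\begin{proof}
Let $\psi$ be as in Notation~\ref{nota:ground}. Put $\pi(x)=\psi(x)^2$, and put $\mu(xy)=\min(\pi(x),\pi(y))$ for $xy\in E$. Among all subsets of $Y$ with $(r,R)$-fragmented complement, choose $S$ with $\pi(S)$ minimal. We claim that
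\begin{equation}\label{eq:minimal}
\pi(S\cap B)\leq\eps\pi(B)+\mu(\partial B)\quad\text{for all}~B\subset Y.
\end{equation}
By Lemma~\ref{lem:random}, there is $S_B\subset B$ such that $\pi(S_B)\leq\eps\pi(B)$ and $B\setminus S_B$ is $(r,R)$-fragmented. Form $C_B$ by picking an endpoint of least weight from each edge in $\partial B$, and put $S'=(S\setminus B)\cup S_B\cup C_B$. An $r$-chain in $Y\setminus S'$ cannot cross $\partial B$, so it lies in $B\setminus S_B$ or in $Y\setminus S$. Thus $Y\setminus S'$ is $(r,R)$-fragmented, and $\pi(S)\leq\pi(S')$ gives \eqref{eq:minimal}.

Now let $f=\psi g$ be arbitrary. Apply \eqref{eq:minimal} to $B=\{g^2>t\}$ and integrate over $t>0$. This gives
\[
\sum_{x\in S}f(x)^2\leq\eps\|f\|^2+\sum_{xy\in E}\mu(xy)\,\big|g(x)^2-g(y)^2\big| .
\]
For real $u,v$ one has
\[
|u^2-v^2|\leq\frac{\eps}{2D}(u+v)^2+\frac{D}{2\eps}(u-v)^2\leq\frac{\eps}{D}(u^2+v^2)+\frac1\gamma(u-v)^2 .
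\]
The degrees in $(Y,E)$ are at most $D$, so $\sum_{xy\in E}\mu(xy)(g(x)^2+g(y)^2)\leq D\|f\|^2$. Using also $\mu(xy)\leq\psi(x)\psi(y)$ and \eqref{eq:ground}, we obtain
\[
\sum_{x\in S}f(x)^2\leq2\eps\|f\|^2+\frac1\gamma\Big(\lambda(a)\|f\|^2-\langle(A+a)f,f\rangle\Big).
\]
This rearranges to $\langle(A+a+\gamma\eins_S)f,f\rangle\leq(\lambda(a)+2\eps\gamma)\|f\|^2$.
\end{proof}

\begin{prop}\label{prop:fractional}
Suppose that $X$ has property A. Let $\eps>0$, and let $w\geq D^2/(2\eps^2)$ be an integer. Then there are $R<\infty$ and $(r,R)$-fragmented sets $U_1,\dots,U_w\subset X$ such that
\[
|\{i\mid x\notin U_i\}|\leq3\eps w\quad\text{for all}~x\in X.
\]
\end{prop}
\begin{proof}
Let $R$ be given by Lemma~\ref{lem:random}. By Remark~\ref{rem:compact} we may work on a finite set $Y\subset X$. Different components of $(Y,E)$ are more than $r$ apart and can be treated separately, so assume that $(Y,E)$ is connected.

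Starting from $a_0=0$, apply Lemma~\ref{lem:step} to $a_{i-1}$ to obtain $S_i$, and put $a_i=a_{i-1}+\gamma\eins_{S_i}$ and $U_i=Y\setminus S_i$. A diagonal entry of a symmetric matrix is at most its largest eigenvalue. Hence
\[
\gamma\cdot|\{i\mid x\notin U_i\}|=a_w(x)\leq\lambda(a_w)\leq\lambda(0)+2\eps\gamma w\leq D+2\eps\gamma w .
\]
Since $D/\gamma=D^2/(2\eps)\leq\eps w$, the claim follows.
\end{proof}

\section{Spread sequences}\label{sec:spread}

\noindent
We will rule out long chains in a random set by testing a subsequence. Its points must be sparse at every scale, so that they behave almost independently. They must also be close together on average, so that there are few subsequences to test. Since a chain may fill a large part of a ball of exponential volume, these two requirements compete.

\begin{defi}\label{def:spread}
Let $T\geq r$ be an integer. A sequence $x_1,\dots,x_n$ in $X$ is \emph{$T$-spread} if
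\begin{enumerate}
\item[(a)] $d(x_i,x_j)>2T$ for all $i\neq j$;
\item[(b)] $\sum_{j\neq i}\big(2/d(x_i,x_j)\big)^3\leq128/T^3$ for all $i$;
\item[(c)] $\sum_{i<n}d(x_i,x_{i+1})\leq6Tn$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:extract}
Every $r$-chain $z_0,\dots,z_q$ with $d(z_0,z_q)>6Tn$ contains a $T$-spread sequence of length $n$ starting at $z_0$.
\end{lemma}
\begin{proof}
Put $x_1=z_0$. Given $x_1,\dots,x_i$, let $k_i$ be the largest integer $k\geq0$ such that $B(x_i,2^kT)$ contains at least $4^k$ of these points, and put $s_i=2^{k_i}T$. Let $x_{i+1}$ be the point of the chain that follows its last visit to $B(x_i,2s_i)$. As long as this is defined, we have
\begin{equation}\label{eq:exit}
d(x_j,x_{j+1})\leq2s_j+r\leq3s_j\quad\text{and}\quad d(x_j,x_l)>2s_j~\text{for all}~l>j .
\end{equation}

Suppose that $x_1,\dots,x_i$ have been defined, with $i\leq n$. For fixed $k$, the balls $B(x_j,2^kT)$ with $j\leq i$ and $k_j=k$ are disjoint by \eqref{eq:exit}. Each contains at least $4^k$ of the points, so there are at most $i/4^k$ of them. Therefore
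\[
\sum_{j\leq i}s_j\leq\sum_{k\geq0}\frac{i}{4^k}\cdot2^kT=2Ti .
\]
In particular $B(x_i,2s_i)$ lies in $B(z_0,6Tn)$, and so does not contain $z_q$. Thus the construction produces $n$ points, and they satisfy (a) and (c).

We claim that a ball of radius $2^{k-1}T$ contains at most $4^k$ of these points. Otherwise, let $x_i$ be the $4^k$-th point in the ball and let $x_l$ be the next one. Then $k_i\geq k$, whereas $d(x_i,x_l)\leq2^kT$. This contradicts \eqref{eq:exit}. Hence, for fixed $i$, at most $4^{k+2}$ indices $j$ satisfy $2^kT<d(x_i,x_j)\leq2^{k+1}T$. The sum in (b) is therefore at most
\[
\sum_{k\geq1}4^{k+2}(2^{k-1}T)^{-3}=128/T^3 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
At most $\Delta^{18Tn}$ sequences of length $n$ that start at a given point are $T$-spread.
\end{lemma}
\begin{proof}
By (a) and (c), such a sequence can be specified by a walk of $6Tn$ steps, which is allowed to pause, together with a subset of the times $\{1,\dots,6Tn\}$. There are at most $(2(\Delta+1))^{6Tn}$ choices, and $2(\Delta+1)\leq\Delta^3$.
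\end{proof}

\section{Gaussian towers and the main estimate}\label{sec:towers}

\noindent
We now combine the sets from Section~\ref{sec:fractional} into a much smaller number of colours.

\begin{nota}\label{nota:const}
Put
\[
m=\big\lceil\log_2(45000\,D^2)\big\rceil,\qquad\theta=\frac1{100m},\qquad\eta=\frac1{2\cdot10^5\,m^3}.
\]
Then $2r\leq m\leq21r\log_2\Delta$ and $\theta^2/\eta=20m$. Since $D\leq2^{m/2}/200$, we also have $50mD\leq e^m$.
\end{nota}

\begin{defi}\label{def:kernel}
Let $T\geq300m$ be an integer. An \emph{$(r,T)$-kernel} on $X$ is a symmetric, positive semidefinite function $K:X\times X\to\mathbb R$ with $K(x,x)=1$ for all $x$, such that
\begin{enumerate}
\item[(a)] $K(x,y)\geq1-\eta$ whenever $d(x,y)\leq r$;
\item[(b)] $|K(x,y)|\leq d(x,y)^{-3}$ whenever $d(x,y)\geq T$;
\item[(c)] there is $R_K<\infty$ with $K(x,y)=0$ whenever $d(x,y)>R_K$.
\end{enumerate}
\end{defi}

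For the rest of this section, assume that $X$ has property A and an $(r,T)$-kernel $K$. Apply Proposition~\ref{prop:fractional} with $\eps=1/300$ and $w=2^m$. It gives $(r,R)$-fragmented sets $U_\omega$, indexed by $\omega\in\{\pm1\}^m$, such that every point is missing from at most $2^m/100$ of them.

Let $g_1,\dots,g_m$ be independent centred Gaussian fields on $X$ with covariance $K$. They determine a random \emph{tower} with levels
\[
V_\omega=\{x\in X\mid\omega_jg_j(y)>0~\text{for all}~j\leq m~\text{and}~y\in B(x,r)\}.
\]
Distinct levels are more than $r$ apart. Hence the random set
\begin{equation}\label{eq:W}
W=\bigcup_{\omega}\,(V_\omega\cap U_\omega)
\end{equation}
is always $(r,R)$-fragmented.

\begin{lemma}\label{lem:prob}
Let $x_1,\dots,x_n$ be $T$-spread, where $n\geq4$ is even. Then
\[
\IP(x_i\notin W~\text{for all}~i)\leq2^{-n}.
\]
\end{lemma}
\begin{proof}
Let $\omega(x)$ be the sign pattern of $(g_1(x),\dots,g_m(x))$. Consider the events
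\begin{align*}
\mathcal E_i&:\quad|g_j(x_i)|\leq\theta~\text{for some}~j,\quad\text{or}\quad x_i\notin U_{\omega(x_i)};\\
\mathcal F_i&:\quad|g_j(y)-g_j(x_i)|>\theta~\text{for some}~j~\text{and some}~y\in B(x_i,r).
\end{align*}
If neither occurs, then $x_i\in W$. We will show that for every $I\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:two}
\IP\Big(\bigcap_{i\in I}\mathcal E_i\Big)\leq25^{-|I|}\quad\text{and}\quad\IP\Big(\bigcap_{i\in I}\mathcal F_i\Big)\leq25^{-|I|}.
\end{equation}
If no $x_i$ lies in $W$, then one of these intersections occurs for some $I$ of size $n/2$. So \eqref{eq:two} bounds the probability in question by $2\cdot2^n\cdot5^{-n}\leq2^{-n}$.

For $i\neq l$ put $\kappa_{il}=(2/d(x_i,x_l))^3$. If $y\in B(x_i,r)$ and $y'\in B(x_l,r)$, then $d(y,y')\geq d(x_i,x_l)/2>T$, because $T\geq2r$. Together with Definition~\ref{def:spread}(b), this gives
\begin{equation}\label{eq:rows}
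|K(y,y')|\leq\kappa_{il}\quad\text{and}\quad\sum_{l\neq i}\kappa_{il}\leq\frac{128}{(300m)^3}\leq\eta .
\end{equation}

\emph{The events $\mathcal E_i$.} By \eqref{eq:rows}, the matrix $(K(x_i,x_l))_{i,l\in I}$ has all eigenvalues in $[1-\eta,1+\eta]$. So the joint density of the variables $g_j(x_i)$, for $j\leq m$ and $i\in I$, is at most
\[
\Big(\frac{1+\eta}{1-\eta}\Big)^{m|I|/2}\leq2^{|I|}
\]
times the joint density of independent centred Gaussians of variance $1+\eta$. For the latter, the events $\mathcal E_i$ are independent and each $\omega(x_i)$ is uniformly distributed. Each $\mathcal E_i$ then has probability at most $m\theta+1/100=1/50$. This proves the first half of \eqref{eq:two}.

\emph{The events $\mathcal F_i$.} If $\mathcal F_i$ occurs for all $i\in I$, then there are indices $j_i$, points $y_i\in B(x_i,r)$ and signs such that
\[
\xi=\sum_{i\in I}\pm\big(g_{j_i}(y_i)-g_{j_i}(x_i)\big)\geq\theta|I| .
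\]
There are at most $(2mD)^{|I|}$ choices for these data. For a fixed choice, $\xi$ is a centred Gaussian. Each summand has variance at most $2\eta$, and the covariance of the $i$-th and $l$-th summands is at most $4\kappa_{il}$ in absolute value. Hence $\xi$ has variance at most $6\eta|I|$, and
\[
\IP(\xi\geq\theta|I|)\leq\exp\Big(-\frac{\theta^2|I|}{12\eta}\Big)\leq e^{-m|I|}.
\]
Since $2mDe^{-m}\leq1/25$, the second half of \eqref{eq:two} follows.
\end{proof}

\begin{theorem}\label{thm:main}
If $X$ has property A and admits an $(r,T)$-kernel, then
\[
\dim_r(X)\leq\lceil32\,T\log_2\Delta\rceil .
\]
\end{theorem}
\begin{proof}
Let $N$ be the right-hand side. Keeping the sets $U_\omega$ fixed, take independent copies $W_1,\dots,W_N$ of the set \eqref{eq:W}, and put $Z=X\setminus(W_1\cup\dots\cup W_N)$. Choose an even $n\geq4$ with $Tn\geq2r+R_K+1$.

For $x\in X$, let $\mathcal A_x$ be the event that $Z$ contains a $T$-spread sequence of length $n$ starting at $x$. By Lemmas~\ref{lem:count} and~\ref{lem:prob},
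\[
\IP(\mathcal A_x)\leq\Delta^{18Tn}\,2^{-Nn}\leq\Delta^{-14Tn}.
\]
This event depends only on the values of the fields on $B(x,6Tn+r)$. Uncorrelated families of jointly Gaussian variables are independent. By Definition~\ref{def:kernel}(c), the event $\mathcal A_x$ is therefore independent of the $\sigma$-algebra generated by all $\mathcal A_y$ with $d(x,y)>12Tn+2r+R_K$. This excludes at most $\Delta^{13Tn}$ points $y$, including $x$ itself.

Let $Y\subset X$ be finite. As $e\Delta^{-Tn}\leq1$, Lemma~\ref{lem:LLL} gives an outcome in which no $\mathcal A_x$ with $x\in Y$ occurs. For this outcome, $Z\cap Y$ is $(r,6Tn)$-fragmented by Lemma~\ref{lem:extract}. So $Y$ is covered by $N+1$ sets that are $(r,\max(R,6Tn))$-fragmented. Neither $R$ nor $n$ depends on $Y$, and Remark~\ref{rem:compact} completes the proof.
\end{proof}

\section{Compression and wreath products}\label{sec:wreath}

\noindent
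It remains to produce kernels. We obtain them from the Gaussian kernel on Hilbert space, cut off by means of property A.

\begin{defi}\label{def:admissible}
Put $\tau=2r^2/\eta$. By Notation~\ref{nota:const} there is an absolute constant $C_0$ with
\begin{equation}\label{eq:tau}
\tau\leq C_0\,r^5(\log\Delta)^3 .
\end{equation}
An integer $T\geq300m$ is \emph{$r$-admissible} for a compression function $\rho$ if
\[
\rho(s)^2\geq3\tau\log s\quad\text{for all}~s\geq T.
\]
\end{defi}

\begin{prop}\label{prop:compression}
Suppose that $X$ has property A and a compression function $\rho$. If $T$ is $r$-admissible for $\rho$, then $\dim_r(X)\leq\lceil32\,T\log_2\Delta\rceil$.
\end{prop}
\begin{proof}
Let $\Phi$ be as in Definition~\ref{def:compression}, and choose $p_x$ as in Definition~\ref{def:A} with $\eps=\eta$. Define
\[
K(x,y)=\big\langle\sqrt{p_x},\sqrt{p_y}\big\rangle\cdot\exp\big(-\|\Phi(x)-\Phi(y)\|^2/\tau\big).
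\]
Both factors are positive semidefinite, take values in $[0,1]$ and equal $1$ on the diagonal. Hence the same is true of $K$.

If $d(x,y)\leq r$, then the first factor is at least $1-\frac12\|p_x-p_y\|_1\geq1-\eta/2$, and the second is at least $1-r^2/\tau=1-\eta/2$. If $T\leq s=d(x,y)<\infty$, then the second factor is at most $\exp(-\rho(s)^2/\tau)\leq s^{-3}$. Finally, the first factor vanishes beyond a fixed distance. So $K$ is an $(r,T)$-kernel, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{theorem}\label{thm:growth}
Suppose that $X$ has property A and a compression function $\rho$.
\begin{enumerate}
\item If $\rho(s)/(\log s)^3\to\infty$, then $\dim_r(X)\leq e^{o(r)}$.
\item If $\rho(s)\geq cs^\alpha$ for all large $s$, where $c>0$ and $0<\alpha\leq1$, then $\dim_r(X)=O(r^b)$ for every $b>5/(2\alpha)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $\Delta$ is fixed, so $m=O(r)$ and $\tau=O(r^5)$.

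(1) Let $\delta>0$. For $s\geq e^{\delta r}$ we have $r^5\log s\leq\delta^{-5}(\log s)^6=o(\rho(s)^2)$. Thus $T=\lceil e^{\delta r}\rceil$ is $r$-admissible for all large $r$.

(2) For $s\geq r^b$ we have $r^5\log s\leq s^{5/b}\log s=o(s^{2\alpha})$. Since $b>1$, the number $T=\lceil r^b\rceil$ is $r$-admissible for all large $r$.

In both cases the claim follows from Proposition~\ref{prop:compression}.
\end{proof}

\begin{cor}\label{cor:equivalence}
A bounded degree graph with a compression function satisfying $\rho(s)/(\log s)^3\to\infty$ has property A if and only if it has subexponential dimension growth. If its compression exponent is positive, then both conditions are equivalent to polynomial dimension growth.
\end{cor}
\begin{proof}
Subexponential dimension growth implies property A by \cite{Ozawa}. The remaining implications follow from Theorem~\ref{thm:growth}.
\end{proof}

For example, Thompson's group $F$ has compression exponent $1/2$ by \cite{AGS}. It therefore has property A precisely when its dimension growth is polynomial. For wreath products we use the following result of Li.

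\begin{theorem}[see \cite{Li}]\label{thm:Li}
If $G$ and $H$ are finitely generated groups with positive compression exponent, then so is $G\wr H$. The compression exponent of $\IZ\wr(\IZ\wr\IZ)$ is at least $1/4$.
\end{theorem}

\begin{cor}\label{cor:wreath}
Every iterated wreath product of finitely generated amenable groups with positive compression exponent has polynomial dimension growth. In particular this holds for iterated wreath products of cyclic groups, and $\dim_r(\IZ\wr(\IZ\wr\IZ))=O(r^{11})$.
\end{cor}
\begin{proof}
These groups are finitely generated and amenable, so they have property A. By Theorem~\ref{thm:Li}, Theorem~\ref{thm:growth}(2) applies to them. For the last assertion, choose $\alpha$ with $5/22<\alpha<1/4$.
\end{proof}

\begin{cor}\label{cor:lattice}
There is an absolute constant $C$ such that the standard Cayley graph of $\IZ^k$ satisfies $\dim_r(\IZ^k)\leq Cr^6(\log k)^5$ for all $r\geq1$ and $k\geq2$.
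\end{cor}
\begin{proof}
We have $\Delta=2k$. Define $\Phi:\IZ^k\to\ell^2(\IZ)^{\oplus k}$ by letting its $i$-th component be $\eins_{[0,x_i)}$ if $x_i\geq0$, and $\eins_{[x_i,0)}$ otherwise. Then $\|\Phi(x)-\Phi(y)\|^2=d(x,y)$, so $\rho(s)=\sqrt s$ is a compression function. Since $s\geq3\tau\log s$ whenever $s\geq6\tau\log(3\tau)$, the number $T=\lceil6\tau\log(3\tau)\rceil$ is $r$-admissible. By \eqref{eq:tau} it is at most an absolute constant times $r^6(\log k)^4$. Now apply Proposition~\ref{prop:compression}.
\end{proof}

\begin{rem}
This excludes a lower bound of the form $k^\alpha$, with $\alpha>0$, at every fixed scale. We do not know whether $\dim_2(\IZ^k)$ is bounded in $k$. No attempt has been made to optimize the exponents.
\end{rem}

\section{Box spaces and periodic covers}\label{sec:box}

\noindent
Let $G$ be a finitely generated group. Following \cite[2.6 and 2.7]{SWZ}, a decreasing sequence $\sigma=(G_n)_n$ of finite-index subgroups is a \emph{regular approximation} if, for every finite $F\subset G$ and all large $n$, the quotient map $G\to G/G_n$ is injective on every translate $Fg$. Every decreasing sequence of normal finite-index subgroups with trivial intersection is of this kind. The \emph{box space} $\square_\sigma G$ is the disjoint union of the Schreier graphs $G/G_n$, metrized so that the distance between the $n$-th and $n'$-th piece tends to infinity as $n+n'\to\infty$ with $n\neq n'$.

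We make no assumption on the compression of the box space. Instead, we transport a kernel from $G$ by averaging over a F{\o}lner set.

\begin{theorem}\label{thm:box}
Let $G$ be a finitely generated amenable group whose Cayley graph has degree at most $\Delta$ and compression function $\rho$. Let $\sigma=(G_n)_n$ be a regular approximation, let $T$ be $r$-admissible for $\rho$, and put $N=\lceil32\,T\log_2\Delta\rceil$. Then
\begin{enumerate}
\item $\dim_r(\square_\sigma G)\leq N$;
\item there is $R'<\infty$ such that, for all large $n$, the group $G$ is a union of $N+1$ sets that are $(r,R')$-fragmented and invariant under right multiplication by $G_n$.
\end{enumerate}
In particular, the bounds of Theorem~\ref{thm:growth} for $G$ also hold for $\square_\sigma G$.
\end{theorem}
\begin{proof}
Choose a F{\o}lner set $F$ with $|F\cap s^{-1}F|\geq(1-\eta/2)|F|$ whenever $|s|\leq r$. Choose $n_0$ so that, for $n\geq n_0$, the piece $G/G_n$ is more than $r$ away from all other pieces, and $g\mapsto gz$ is injective on $F$ for every $z\in G/G_n$. Let $X$ be the disconnected graph $\bigsqcup_{n\geq n_0}G/G_n$. It has property A by Remark~\ref{rem:schreier}.

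Let $\Phi$ be as in Definition~\ref{def:compression} for $G$. Choose unit vectors $u_g$ in a real Hilbert space with $\langle u_g,u_h\rangle=\exp(-\|\Phi(g)-\Phi(h)\|^2/\tau)$. For $x,y\in X$ put
\[
v_x=|F|^{-1/2}\sum_{g\in F}\delta_{g^{-1}x}\otimes u_g,\qquad
K(x,y)=\langle v_x,v_y\rangle=\frac1{|F|}\sum_{\substack{g,h\in F\\ y=hg^{-1}x}}\langle u_g,u_h\rangle .
\]
This kernel is positive semidefinite and vanishes beyond a fixed distance. By the choice of $n_0$, each $g$ occurs in at most one term of the last sum. In particular $K(x,x)=1$. Every term has $d(g,h)\geq d(x,y)$, so $0\leq K(x,y)\leq d(x,y)^{-3}$ when $d(x,y)\geq T$. If $y=sx$ with $|s|\leq r$, then the terms with $h=sg$ give
\[
K(x,y)\geq(1-\eta/2)\,e^{-r^2/\tau}\geq1-\eta .
\]
Thus $K$ is an $(r,T)$-kernel. By Theorem~\ref{thm:main}, the graph $X$ is a union of $N+1$ sets that are $(r,R)$-fragmented for some $R$. Adding the finitely many remaining points of $\square_\sigma G$ to one of these sets proves (1).

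For (2), take $n\geq n_0$ so large that $G\to G/G_n$ is injective on all balls of radius $R+r$, and pull the cover back to $G$. Let $h_0,h_1,\dots$ be an $r$-chain in one of the resulting sets. Its image stays in $B(h_0G_n,R)$, which is the image of $B(h_0,R)$. If $h_i\in B(h_0,R)$, then $h_{i+1}\in B(h_0,R+r)$, and injectivity forces $h_{i+1}\in B(h_0,R)$. By induction, the pulled back sets are $(r,R)$-fragmented.

The last assertion follows from the choices of $T$ in the proof of Theorem~\ref{thm:growth}.
\end{proof}

\section{Covering pairs without compression}\label{sec:pairs}

\noindent
If $\dim_{2r}(X)\leq n$, then thickening the pieces gives $n+1$ uniformly bounded partitions such that every ball of radius $r$ lies in a cell of one of them. When balls are replaced by pairs of points, the method of Section~\ref{sec:fractional} yields a linear bound from property A alone.

\begin{theorem}\label{thm:pairs}
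Suppose that $X$ has property A. Then there are $R<\infty$ and $\lceil100(r+1)\log\Delta\rceil$ partitions of $X$ into sets of diameter at most $R$, such that any two points at distance at most $r$ share a cell in one of them.
\end{theorem}
\begin{proof}
Let $R$ be given by Lemma~\ref{lem:random} for $\eps=1/10$. Consider a finite set $Y\subset X$ and any non-empty set $E$ of pairs in $Y$ with $0<d(x,y)\leq r$. Let $A$ be the adjacency matrix of $(Y,E)$. We claim that $Y$ has a partition into sets of diameter at most $R$ for which the set $E'\subset E$ of separated pairs has an adjacency matrix $A'$ with $\|A'\|\leq0.99\|A\|$.

We may assume that $(Y,E)$ is connected. Put $\lambda=\|A\|$, let $\psi>0$ be a corresponding eigenvector, and put $c(xy)=\psi(x)\psi(y)$. Choose the partition with $c(E')$ minimal. For $B\subset Y$, let $E(B)$ be the set of edges inside $B$. Remove $B$ from all cells and partition it anew by Lemma~\ref{lem:random}. Minimality then gives
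\[
c(E'\cap E(B))\leq\eps\,c(E(B))+c(\partial B).
\]
Let $f=\psi g\geq0$ be a unit vector, and put $q=\langle Af,f\rangle$. Integrate the last inequality over the sets $B=\{g^2>t\}$, and use that
\[
\min(u^2,v^2)\leq uv\leq\min(u^2,v^2)+|u^2-v^2|\quad\text{for}~u,v\geq0 .
\]
This yields
\[
\langle A'f,f\rangle\leq\eps q+4\sum_{xy\in E}c(xy)\big|g(x)^2-g(y)^2\big|\leq\eps q+4\sqrt{\lambda^2-q^2}.
\]
The last step is the Cauchy--Schwarz inequality, since $\sum_{xy\in E}c(xy)(g(x)\pm g(y))^2=\lambda\pm q$ as in \eqref{eq:ground}. If $q\geq0.99\lambda$, then the right-hand side is less than $0.7\lambda$. Otherwise $\langle A'f,f\rangle\leq q<0.99\lambda$. As $A'$ has non-negative entries, this proves the claim.

Now start with all pairs in $Y$ with $0<d(x,y)\leq r$, for which $\|A\|\leq D$. Apply the claim repeatedly to the pairs separated by all partitions chosen so far. After $\lceil100\log D\rceil$ steps the norm is less than $1$, so no pair remains. Remark~\ref{rem:compact} allows us to pass from $Y$ to $X$.
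\end{proof}

\end{document}
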